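# The I/O Complexity of Comparison-Based Lazy Dictionaries

Claude

*Autonomous unpublished manuscript*

## Abstract

Lazy search trees serve insertions and queries in time governed by the entropy of the partition that the queries induce. Rysgaard and Wild (MFCS 2025) moved them to external memory and left open how close buffering can bring them to the I/O bound for multiple selection. We determine the comparison-based I/O complexity of this problem up to a constant factor, as a function of the number of insertions, the number of queries and the entropy, for large inputs and blocks of at least polylogarithmic size. The multiple-selection bound turns out to be unattainable in general.

The main ingredient is a tight lower bound for ordinary dictionaries. If an insertion costs $\delta/B$ I/Os and a membership query costs $\kappa$ I/Os, then
$$\min\{\delta,\kappa\}\cdot\log\Big(2+\frac{\max\{\delta,\kappa\}}{\min\{\delta,\kappa\}}\Big)=\Omega\Big(\log\frac nM\Big),$$
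even when both costs are amortized and expected. This closes the gap left by Brodal and Fagerberg (SODA 2003). It shows that the trade-offs of $B^\varepsilon$-trees and of log-structured merge trees are optimal among comparison-based structures.

## 1 Introduction

We determine how many I/Os a comparison-based dictionary needs for a stream of insertions and queries, both in the worst case and in the adaptive setting of lazy search trees.

In internal memory the answer is known. Balanced search trees are optimal in the worst case. Lazy search trees [19, 20] improve on them by sorting only as much as the queries require, and their total cost matches the comparison lower bound for multiple selection.

In external memory there is a second way to postpone work. Write-optimized indexes collect insertions in buffers or sorted runs, which makes insertions far cheaper than one I/O and makes queries more expensive. The best-known point on this trade-off spends $O(\frac1B\log\frac nM)$ I/Os per insertion and $O(\log\frac nM)$ per query. Whether that point is optimal has remained open, since the lower bound of Brodal and Fagerberg [9] misses it by a $\log\log$ factor. For faster insertions the gap becomes exponential.

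The lazy B-trees of Rysgaard and Wild [18] use laziness but no buffering. Their cost is far from the I/O bound for multiple selection, and the authors suggest buffering with fanout $M/B$ as the way to approach it.

In this paper we settle both questions. We prove that the known trade-off cannot be improved by any comparison-based structure. We then show that the same trade-off, applied to the entropy of the queries, is the exact I/O cost of lazy search.

### 1.1 The External-Memory Model

We use the model of Aggarwal and Vitter [1]. The internal memory holds $M$ keys, and an I/O reads or writes a block of $B$ keys. We write $m=M/B$ and assume that $m$ exceeds a suitable constant. Logarithms are binary unless a base is given, and $\log^+x=\max\{0,\log x\}$.

Keys are atomic. They may be copied, moved and discarded, and two keys may be compared while both are in memory. In our lower bounds all other information is free: the structure may remember the outcome of every comparison and the location of every copy.

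Operations arrive online. The key of an operation is placed in memory on arrival, and a query must be answered before the next operation arrives. A structure must be correct on every sequence. It may be randomized, in which case the cost of a sequence is the expected number of I/Os.

### 1.2 Lazy Search Trees

We consider an initially empty set and the following operations.

- **Insert**$(e)$ adds a new element $e$.
- **QueryElement**$(y)$ reports whether $y$ is present and how many elements are at most $y$.
- **QueryRank**$(r)$ returns the element of rank $r$.

Our lower bounds use only *membership queries*, which report whether $y$ is present.

Each query *cuts* the key space immediately after $y$, or after the returned element. The cuts divide the final set of $N$ elements into *gaps* $\Delta_1,\Delta_2,\dots$. The *entropy* of the sequence is
$$\sum_i|\Delta_i|\log\frac N{|\Delta_i|}.$$
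With $q$ queries it is at most $N\log(q+1)$. In internal memory, a sequence of entropy $H$ with distinct queries can be served in $O(H+N)$ time, and this is optimal [19, 20].

### 1.3 Related Work

Table 1 compares our lower bound with earlier results at three insertion costs.

| Insertion cost | Previous query lower bound [9] | This paper | Known upper bound |
|---|---|---|---|
| $\frac\ell B\log n$, for $2\le\ell\le\sqrt B$ | $\Omega\big(\frac{\log n}{\log\ell+\log\log n}\big)$ | $\Omega\big(\frac{\log n}{\log\ell}\big)$ | $O\big(\frac{\log n}{\log\ell}\big)$ |
| $\frac1B\log n$ | $\Omega\big(\frac{\log n}{\log\log n}\big)$ | $\Omega(\log n)$ | $O(\log n)$ |
| $\frac1B\sqrt{\log n}$ | $\Omega\big(\frac{\log n}{\log\log n}\big)$ | $2^{\Omega(\sqrt{\log n})}$ | $2^{O(\sqrt{\log n})}$ |

*Table 1: Query costs of comparison-based dictionaries for $M=n^{1/2}$ and $B=n^{1/4}$. Insertion costs are amortized and given up to constant factors. The earlier bounds concern the worst single query, while ours hold for amortized expected costs.*

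**Write-Optimized Dictionaries.** Write the insertion cost as $\delta/B$ and the query cost as $\kappa$. Buffered search trees [2, 9, 12] and log-structured merge trees [16] with fractional cascading achieve $\delta=O(\ell\log_\ell\frac nM)$ and $\kappa=O(\log_\ell\frac nM)$ for $2\le\ell\le B$. Stepped merge trees [15] with fractional cascading exchange these two bounds, for $2\le\ell\le\min\{B,m\}$. Yi [22] surveys these results.

**Comparison Lower Bounds.** Brodal and Fagerberg [9] show that some query needs $n/(Mm^{O(\delta)})$ I/Os. They also show that some query needs $\Omega(\log_{\delta\log^2n}\frac nM)$ I/Os if $\delta=O(B/\log^3n)$ and $n\ge M^2$. These bounds are tight for very small and for large $\delta$, and Yi [22] points out the gap in between. They also do not cover amortized queries [8], on which lazy structures depend.

**Other Models.** Yi [22] proves a trade-off of the same shape as ours for range reporting in the indexability model, with $\log B$ in place of $\log\frac nM$. Iacono and Pătraşcu [14] use hashing to answer membership queries with $\kappa=O(\log_\delta n)$ whenever $\max\{\log\log n,\log_m(n/B)\}\le\delta\le B$, and they prove a matching cell-probe bound. Our result shows that comparisons cannot achieve this at $\delta=\log n$. Optimality within restricted classes of structures is studied in [5, 21].

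**(External) Multiple Selection.** Selecting given ranks from a static set of size $N$ takes $\Theta(\frac NB+\frac H{B\log m})$ I/Os, with an adjustment for very small gaps [4, 11]. Barbay et al. [4] attain this online. Their dynamic version adds $O(\log_BN)$ I/Os for every search and every update. Lazy B-trees [18] make the insertion cost depend on the gap size, but still spend at least one I/O per insertion.

### 1.4 Contribution

Our main result gives the I/O complexity of lazy search.

**Theorem 1 (Lazy Dictionaries).** *Let $q\ge2$ and $n\le H\le n\log(q+1)$, and put $\hat n=\lfloor H/\log(q+1)\rfloor$. Suppose $\hat n\ge\max\{q,M^2\}$ and $B\ge\log^3n$. The optimal worst-case cost over all sequences with at most $n$ insertions, at most $q$ queries and entropy at most $H$ is*
$$\Theta\Big(\frac nB+\Big(\frac{\hat n}B+q\Big)\log_{1+\rho}q\Big),\qquad 
\rho=\begin{cases}\min\{\hat n/(qB),\,M/B\}&\text{if }qB\le\hat n,\\ qB/\hat n&\text{otherwise.}\end{cases}$$
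*The upper bound is deterministic. The lower bound holds for randomized structures and membership queries.*

The base of the logarithm is thus set by the imbalance between queries and insertions. For example, take $n\ge M^2$, $q=n/B$ and maximal entropy. The cost is then $\Theta(\frac nB\log n)$. Multiple selection plus one B-tree search per query would cost only $O(\frac nB(\log_mn+\log_Bn))$, which is smaller by a factor $\Theta(\log\min\{B,m\})$. No form of buffering can remove this factor.

The lower bound is new already for ordinary dictionaries, where it reads as follows.

**Theorem 2 (Insertion–Query Trade-Off).** *Let $n\ge4M$. Suppose a dictionary serves every sequence of at most $n$ insertions and any number $q$ of membership queries with at most $\delta n/B+\kappa q$ expected I/Os. Then*

- *$\delta\log(2+\kappa/\delta)=\Omega(\log\frac nM)$ if $\delta\le\kappa$, and*
- *$\kappa\log(2+\delta/\kappa)=\Omega(\log\frac nM)$ if $\delta>\kappa$ and $B\ge\log^3n$.*

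Both branches match the structures listed in Section 1.3.

Our starting point is a distributional form of the adversary of Borodin et al. [7], which also underlies [9]. As in the work of Pătraşcu and Demaine [17], we charge I/Os to the levels of a tree over time. The difficulty is that a single block can be useful at many levels at once.

Two new arguments rule this out. For insertion-heavy sequences we count branching nodes in the trie of the keys in memory, of which each loaded key creates at most one. For query-heavy sequences we let the key distribution drift at every time scale, so that the usefulness of a block decays geometrically over the levels.

Our results have three limitations. The query-heavy bound assumes $B\ge\log^3n$. The matching structure is amortized, has no deletions, and is tuned to $n$, $q$ and $H$. Finally, Theorem 1 is tight for every entropy, which is weaker than being tight for every list of gap sizes.

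**Outline.** Section 2 introduces the tool shared by the lower bounds. Sections 3 and 4 treat insertion-heavy and query-heavy sequences. Section 5 sketches the matching structure, whose full analysis is in Appendix A. Section 6 assembles the proofs of Theorems 1 and 2, and Section 7 lists open problems. Appendix B contains a tail bound.

## 2 Open Elements

Let $C(n,q)$ be the optimal worst-case cost over sequences with at most $n$ insertions and at most $q$ membership queries. To bound it from below, we fix a distribution on sequences. By averaging we may assume that the structure is deterministic. We write $T$ for its number of I/Os.

Keys are infinite bit strings in lexicographic order, and $\operatorname{lcp}(e,p)$ is the length of the longest common prefix of $e$ and $p$. We call each operation a *step*. In the distributions of Sections 3 and 4, every step brings a new key, and all keys are distinct with probability 1.

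Two keys *meet* when they are in memory at the same time. The *depth* $d(e)$ of a key is $1+\max\operatorname{lcp}(e,p)$ over all other keys $p$ that it has met so far, or $0$ if there are none. The first $d(e)$ bits of $e$ form its *exposed prefix*.

Two strings are *nested* if one is a prefix of the other. The exposed prefixes of keys that have met are not nested, and so they determine the order of these keys. This gives the following replacement property.

> **(R)** Changing unexposed bits changes neither the execution so far nor any exposed prefix.

An element $e$ is *open* for a query $y$ if, just before $y$ arrives, the exposed prefix of $e$ is a prefix of $y$.

**Lemma 3 (Open Elements).** *If all keys are distinct, a query with $k$ open elements performs at least $k-1$ reads.*

*Proof.* Suppose an open element $e$ is never in memory during the query. Its exposed prefix is then still a prefix of $y$ when the answer is given. By (R) we can replace $e$ by $y$ without changing the execution, which makes the answer wrong. Hence every open element is in memory at some time during the query.

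Any two open elements have nested exposed prefixes, so they did not meet before the query. The initial memory therefore contains at most one of them, and so does each block written before the query. Every open element that is not initially in memory first appears through a read of such a block. ∎

We also need two standard bounds.

**Lemma 4 (Storing and Searching).** *Let $n\ge2M$.*

- *(a) Inserting $n$ elements takes $\Omega(n/B)$ I/Os.*
- *(b) For every $q\ge1$, $C(n,q)=\Omega(q(1+\log_{B+1}\frac nM))$.*

*Proof.* The presence of an element can only be confirmed by finding an equal key. A copy of every element must therefore be kept, which gives (a).

For (b), insert $n$ elements and then query uniformly random elements. Fix the state before a query. With probability at least $1/2$ the element is not in memory, so a read is needed.

Comparing the query with the memory has at most $2M+1$ outcomes, and each read multiplies the number of outcomes by at most $2B+1$. So at most $(2M+1)(2B+1)^i$ elements can be confirmed with at most $i$ reads. Half of the elements thus need more than $\log_{2B+1}\frac n{4M+2}$ reads. ∎

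## 3 The Insertion-Heavy Case

In this section we treat sequences with at most one query per $B$ insertions.

**Theorem 5 (Few Queries).** *Let $n\ge4M$, $1\le q\le n/B$ and $k=n/(qB)$. Then*
$$C(n,q)=\Omega\Big(\frac nB\Big(1+\log_{1+k}\frac nM+\log_mq\Big)\Big).$$

The first term is Lemma 4(a). We prove the other two separately.

### 3.1 Windows and Candidates

Round $k$ up to an even integer that is at least 4. This changes $\log(1+k)$ by a constant factor only. Let $s_j=2Mk^j$, and let $L$ be the largest index with $s_L\le n$. Round $n$ down to a multiple of $s_L$, losing at most a factor 2.

The sequence has $n$ steps with independent uniform keys. Every $(kB)$-th step is a query and the others are insertions, so there are at most $q$ queries. For $0\le j\le L$, divide the steps into *level-$j$ windows* of $s_j$ consecutive steps.

Fix $j<L$ and put $D_j=\lceil\log s_j\rceil+4$, so that $16s_j\le2^{D_j}\le32s_j$. The values $D_j$ are distinct.

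A *candidate* at level $j$ is an element inserted in the first half of a level-$(j+1)$ window. There are at least $n/4$ candidates at each level. Let $e$ be a candidate, inserted in the level-$j$ window $W$ inside the level-$(j+1)$ window $W'$. We call $e$

- *deep* if $d(e)>D_j$ at the end of $W$,
- *touched* if $e$ is in memory at some moment from the end of $W$ to the end of $W'$, and
- *idle* if it is neither deep nor touched.

We bound the three kinds in turn, using $\sum_jMn/s_j\le n$.

### 3.2 Counting the Candidates

**Touched Candidates.** At most $M$ candidates are in memory at the end of each window $W$. Every other touched candidate is loaded by a read that lies in $W'$ but not in $W$. For a given read and a given key in its block, this holds for at most one level. Hence
$$\sum_j\mathrm{touched}_j\le BT+n.\tag{1}$$

**Idle Candidates.** Consider a query in the second half of a level-$(j+1)$ window $W'$. Its key is uniform and independent of the past. Each candidate from $W'$ whose current depth is at most $D_j$ is therefore open with probability at least $2^{-D_j}$. These candidates include all idle ones.

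For a fixed query, different levels contribute different elements, because $W'$ is the smallest window that contains both the query and the candidate. The second half of $W'$ contains at least $\lfloor s_j/(2B)\rfloor\ge s_j/(4B)$ queries. Lemma 3 now gives
$$\mathbb E[T]+\frac nB\ \ge\ \sum_j\frac{s_j}{4B}\cdot\frac{\mathbb E[\mathrm{idle}_j]}{32s_j}\ =\ \frac1{128B}\sum_j\mathbb E[\mathrm{idle}_j].\tag{2}$$

**Deep Candidates.** Call a string $w$ a *fork* at some moment if the memory holds a key that starts with $w0$ and a key that starts with $w1$. The forks are the branching nodes in the trie of the keys in memory. There are fewer than $M$ of them. Adding one key to memory creates at most one fork, and removing a key creates none.

For every level-$j$ window, count the strings of length $D_j$ that are forks at some moment of that window. Let $F_j$ be the sum of these counts. Each counted string is a fork when its window begins or becomes one during the window. At most $BT+n$ keys are ever added to memory, and each new fork has just one length. Therefore
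$$\sum_jF_j\le BT+2n.\tag{3}$$

We claim that
$$\Pr[e\text{ is deep}]\le2\Pr[\text{the first }D_j\text{ bits of }e\text{ form a fork at some moment of }W].$$
If $e$ is deep, there is a first moment in $W$ at which it meets a key $p$ with $\operatorname{lcp}(e,p)\ge D_j$. Until then, bit $D_j+1$ of $e$ is unexposed. Flip this bit. By (R), the same meeting happens at the same moment in the new input. In one of the two inputs, $e$ and $p$ differ in the flipped bit, so their common prefix of length $D_j$ is a fork. Since the flip is a measure-preserving involution, the claim follows.

If $a$ candidates of $W$ share the same fork, then $a\le1+\binom a2$. The expected number of pairs of steps in $W$ that share their first $D_j$ bits is at most $s_j^22^{-D_j}/2\le s_j/32$. Summing over all level-$j$ windows gives
$$\mathbb E[\mathrm{deep}_j]\le2\,\mathbb E[F_j]+n/16.\tag{4}$$

**Total.** Every candidate is deep, touched or idle. By (1)–(4),
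$$\frac{Ln}4\le\frac{Ln}{16}+131\,B\,\mathbb E[T]+133\,n.$$
Thus $\mathbb E[T]=\Omega(\frac nB(L-O(1)))$. Since $L=\log_k\frac nM-O(1)$, this and Lemma 4(a) give the second term of Theorem 5.

### 3.3 The Limit Imposed by the Memory Size

The third term is an amortized form of the first bound of Brodal and Fagerberg [9]. Insert $n$ uniform keys and then ask $q$ uniform queries. By (R), conditioned on everything exposed so far, the unexposed bits are independent and uniform. Let $Z$ be the final total depth of the $n$ elements.

Consider a read. Let $P$ be the set of keys that stay in memory, and let $K$ be the set of other keys in the block. No two exposed prefixes within $P$, or within $K$, are nested. Depths change only through *partners*, by which we mean pairs $(e,p)\in K\times P$ with nested exposed prefixes.

Let $k_e$ be the number of partners of $e\in K$. Each key has at most one partner whose exposed prefix is a prefix of its own. Hence $\sum_ek_e\le M+B$.

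The depth of $e$ grows by more than $i$ with probability at most $k_e2^{-i}$. Its expected growth is therefore at most $\log(k_e+1)+3$.

The expected growth that $e$ causes in a partner $p$ is at most $2\cdot2^{-\max\{0,\,d(p)-d(e)\}}$. Either $e$ has a single partner, or all its partners extend its exposed prefix. By Kraft's inequality, $e$ causes a total expected growth of at most 2.

By concavity, a read adds at most $B(\log(m+2)+5)$ to $Z$ in expectation. An arriving key behaves like a block with a single key of depth 0. So an insertion adds at most $\log(M+1)+5$, and a query adds at most 2. Writing $\mathbb E[T]=\delta n/B$, we obtain
$$\mathbb E[Z]/n\le\log M+O((1+\delta)\log m).$$

A query has $\mathbb E\sum_e2^{-d(e)}$ open elements in expectation. By Jensen's inequality this is at least $n2^{-\mathbb E[Z]/n}$. Lemma 3 and $q\le n/B$ yield
$$(1+\delta)\frac nB\ \ge\ \mathbb E[T]+q\ \ge\ q\cdot\frac nM\cdot m^{-O(1+\delta)}.$$
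Hence $q\le m^{O(1+\delta)}$, that is, $1+\delta=\Omega(\log_mq)$. Together with Lemma 4(a), this concludes the proof of Theorem 5.

## 4 The Query-Heavy Case

We now turn to sequences with more than one query per $B$ insertions.

**Theorem 6 (Many Queries).** *Let $n\ge4M$, $B\ge\log^3n$, $q\ge n/B$ and $\rho=\min\{qB/n,B\}$. Then*
$$C(n,q)=\Omega\Big(q\Big(1+\log_{1+\rho}\frac nM\Big)\Big).$$

Put $\beta=\max\{16,\lceil\rho\rceil\}$. If $\beta>B^{1/4}$, then $\log(1+\rho)=\Omega(\log(B+1))$ and Lemma 4(b) suffices. We assume $\beta\le B^{1/4}$ from now on.

The idea is as follows. At every level, a query is likely to have one recent element close to it. That element is open unless the structure has already fetched an older key from the same neighborhood. We want each read to fetch only $O(B/\beta)$ useful keys over all levels together. With uniform keys, a block of old keys would be equally useful at every level, which would cost a factor $\log n$ in this estimate. The following distribution prevents that.

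### 4.1 A Drifting Key Distribution

Let $r=\lceil B/\rho\rceil$, so that $r\ge2$ and $\beta r\ge B$. Let $s_0=r\lceil M/r\rceil\le2M$ and $s_j=s_0(2\beta)^j$. As before, let $L$ be the largest index with $s_L\le n$, round $n$ down to a multiple of $s_L$, and divide the $n$ steps into level-$j$ windows of length $s_j$. By Lemma 4(b) we may assume that $L$ exceeds any fixed constant.

Divide the steps into *groups* of $r$ consecutive steps. The first step of each group is a query, and the others are insertions. The number of queries is $n/r$, which lies between $q/4$ and $q$.

Let $\mu$ be the smallest integer with $\beta^\mu\ge L$. Then
$$\mu\le1+\log_{16}L\qquad\text{and}\qquad2^\mu\le2L^{1/4}.$$

Every window $V$ has an independent, uniformly random function $h_V$ with values in $\{1,\dots,\beta\}$. The key of step $t$ is a sequence of symbols $x_0,x_1,\dots,x_{L-\mu}$, chosen as follows.

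- The symbol $x_0$ is uniform in $\{1,\dots,U\}$, where $U=8s_0\beta^{\mu+1}$.
- For $i\ge1$, $x_i=(u_i,z_i)$. Here $u_i$ is a fresh random bit and $z_i=h_V(x_0,\dots,x_{i-1},u_i)$, where $V$ is the level-$(i+\mu)$ window that contains $t$.

We encode the symbols by fixed-length bit strings and append infinitely many fresh random bits.

From now on, $j$ ranges over the $L-2\mu$ levels with $\mu+1\le j\le L-\mu$. The *$j$-slot* of a key is $(x_0,\dots,x_j)$. For two steps $t$ and $t'$, let $a(t,t')$ be the lowest level at which they share a window, or $\infty$ if there is none.

A step $t$ in the second half of a level-$j$ window $W$ is *paired* at level $j$ if exactly one other step of $W$ has the same $j$-slot, and that step is an insertion in the first half of $W$. We call the element inserted there the *mate* of $t$.

**Lemma 7 (Pairing).** *Each step in the second half of a level-$j$ window is paired with probability at least $1/64$.*

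*Proof.* Let $S$ be a nonempty set of steps in $W$, and condition on all of them having the same $j$-slot. Let $t'\in W\setminus S$ and $a=\min_{t\in S}a(t,t')$.

The symbol $x_0$ and the bits $u_1,\dots,u_j$ of $t'$ match this slot with probability $U^{-1}2^{-j}$. Given a match so far, $z_i$ matches automatically if $i+\mu\ge a$. Otherwise it comes from a function that no step of $S$ uses, and it matches with probability $1/\beta$. So $t'$ has the same slot with probability
$$\pi_a=U^{-1}2^{-j}\beta^{-\max\{0,\,a-\mu-1\}}.$$
Substituting $U$ gives $s_a\pi_a\le2^{a-j}/8$, with equality for $a=j$. Consequently, every $t\in W$ satisfies
$$\sum_{t'\in W\setminus\{t\}}\pi_{a(t,t')}\le\sum_{a=0}^js_a\pi_a\le\frac14.$$

Now let $t$ lie in the second half. The first half contains at least $s_j/4$ insertions $t'$, and each shares the slot of $t$ with probability $\pi_j=1/(8s_j)$. Given that $t$ and $t'$ share it, the expected number of further steps of $W$ in this slot is at most $\frac14+\frac14$. Hence $t$ is paired with probability at least $\frac{s_j}4\cdot\frac1{8s_j}\cdot\frac12$. ∎

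### 4.2 Open Mates

A $j$-slot is *admissible* for a level-$j$ window $W$ if its values $z_{j-\mu},\dots,z_j$ agree with the functions of the windows of levels $j,\dots,j+\mu$ that contain $W$. Every step of $W$ has an admissible slot.

An admissible slot is *fetched* in $W$ once the memory holds, at some moment of $W$, a key with this slot that arrived before $W$. Let $\Phi(W)$ be the number of slots fetched in $W$. Let $\Phi$ be the sum of $\Phi(W)$ over all windows of the levels under consideration.

**Lemma 8 (Query Cost).**
$$\mathbb E[T]+\frac nr\ \ge\ \frac{(L-2\mu)\,n}{128\,r}-\frac{\mathbb E[\Phi]}r.$$

*Proof.* Let a query $y$ in $W$ be paired with mate $e$. Suppose $e$ is not open for $y$. Then, before $y$ arrived, $e$ met another key $p$ with $\operatorname{lcp}(e,p)\ge\operatorname{lcp}(e,y)$. This key has the same $j$-slot. Since $y$ is paired, $p$ arrived before $W$. So the mate is open unless the slot was fetched before $y$ arrived.

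For any step $t$ in the second half of $W$, let $A_t$ be the event that $t$ is paired and its slot was fetched in $W$ before the group of $t$ began. At most one step of the second half is paired in any one slot. Therefore $\sum_t\Pr[A_t]\le\mathbb E[\Phi(W)]$.

Fix a group in the second half. Condition on all functions $h_V$ and on all keys outside the group. This fixes the slots fetched before the group begins. The group lies within one level-0 window, so its $r$ keys are independent and identically distributed. Hence $\Pr[A_t]$ is the same for all steps of the group. The queries of the second half therefore contribute at most $\mathbb E[\Phi(W)]/r$ to the sum above.

At each level, $n/(2r)$ queries lie in second halves. By Lemma 7, the expected number of open mates at level $j$ is thus at least
$$\frac n{128r}-\frac1r\sum_W\mathbb E[\Phi(W)].$$
A query has different mates at different levels, since $j$ is the lowest level at which it shares a window with its level-$j$ mate. Summing over $j$ and applying Lemma 3 proves the claim. ∎

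### 4.3 What One Read Can Fetch

We may assume that $T\le n^3$. Indeed, if the structure ever reaches $n^2$ I/Os, we can read all written blocks once, collect the elements in a list, and scan this list for each remaining operation. This takes $O(n^2)$ further I/Os, so it increases the cost of any sequence by at most a constant factor.

**Lemma 9 (Fetching).** $\mathbb E[\Phi]\le2n+34\,\dfrac B\beta\,\mathbb E[T]$.

*Proof.* Consider a key that arrived before $W$ and is in memory during $W$. Either it is in memory when $W$ begins, or it first enters through a read of a block written before $W$. The first case contributes at most $\sum_jMn/s_j\le n$ to $\Phi$.

For the second case, let $K$ be the contents of the $i$-th block write, performed during step $t_0$. Let $W$ be a level-$j$ window that begins after $t_0$. Let $Y$ be the number of distinct $j$-slots in $K$ that are admissible for $W$.

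Among the windows of levels $j,\dots,j+\mu$ that contain $W$, let $g$ be the number that begin after $t_0$. Condition on $t_0$, on all keys up to that step, and on the functions of all windows that have begun by then. This fixes $K$, while the functions of the $g$ later windows are still independent and uniform. Each slot is admissible with probability at most $\beta^{-g}$, so $\mathbb E[Y]\le B\beta^{-g}$.

Classify the slots in $K$ by their prefix $(x_0,\dots,x_{j-\mu-1})$. Different classes evaluate the functions at different arguments, so their contributions to $Y$ are independent. Within a class, an admissible slot is determined by the bits $u_{j-\mu},\dots,u_j$. Each class therefore contributes at most $2^{\mu+1}$. By Lemma 13 in Appendix B,
$$Y\le2B\beta^{-g}+14\cdot2^\mu\log n\tag{5}$$
holds with probability at least $1-n^{-7}$.

There are at most $n^3$ writes and at most $n$ windows to consider. So (5) holds for all of them, except with probability $n^{-3}$. Since always $\Phi\le n^2$, the exceptional case adds at most 1 to $\mathbb E[\Phi]$.

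Assume that (5) always holds. Consider a read in step $t$ of a block written in step $t_0$, and put $a=a(t_0,t)$. The read contributes only at levels $j<a$, where $g=\min\{\mu+1,\,a-j\}$. Its total contribution is at most
$$2B\Big(\sum_{i\ge1}\beta^{-i}+L\beta^{-\mu-1}\Big)+14\,L\,2^\mu\log n\ \le\ \frac{6B}\beta+28\log^{9/4}n\ \le\ \frac{34B}\beta.$$
Here we used $\beta^\mu\ge L$, $L\le\log n$ and $\log^{9/4}n\le B^{3/4}\le B/\beta$. ∎

Since $\beta r\ge B$, Lemmas 8 and 9 give
$$35\,\mathbb E[T]\ \ge\ \frac nr\Big(\frac{L-2\mu}{128}-3\Big).$$
We have $n/r\ge q/4$, $\mu=O(\log L)$ and $L=\log_{2\beta}\frac nM-O(1)$. Together with Lemma 4(b), this concludes the proof of Theorem 6.

## 5 The Matching Structure

To show that the lower bounds are tight for every entropy, we need a dictionary that is both lazy and buffered.

**Theorem 10 (Upper Bound).** *There is a constant $c$ with the following property. Let $b$ and $f$ be integers with $16\le b\le m/c$ and $b\le f\le bB$. Let $n\ge bB$ and $B\ge\log n$. A deterministic structure that knows $n$ serves every sequence with at most $n$ insertions, $q\ge1$ queries and entropy at most $H$ in*
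$$O\Big(\frac f{bB}\Big(n+\frac H{\log f}\Big)+qb\,(1+\log_fq)\Big)\quad\text{I/Os}.$$

The structure groups consecutive gaps into *cells*. A tree with fanout $O(f)$ and buffers of $b$ blocks routes insertions to the cells. Heavy cells move towards the root, much as heavy items do in a biased skip list [3].

Each cell is divided into *slabs* by lazy multiway partitioning, as in [4]. This makes balanced splits cheap. Each slab is stored in heaps with bulk extraction, following the idea of Sandlund and Zhang [20]. This makes unbalanced splits cheap. The heaps are forests of external heap-ordered trees, as in [10, 13]. The details are in Appendix A.

## 6 The Tight Bounds

In this section we combine Theorems 5, 6 and 10.

**Proof of Theorem 2.** Suppose $\delta\le\kappa$, and put $q=\lfloor\delta n/(\kappa B)\rfloor$. If $q=0$, then $\kappa/\delta>n/M$, and the claim follows from $\delta=\Omega(1)$, which is Lemma 4(a). Otherwise $C(n,q)\le2\delta n/B$ and $n/(qB)\le2\kappa/\delta$. Theorem 5 gives the claim.

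Suppose $\delta>\kappa$, and put $q=\lceil\delta n/(\kappa B)\rceil$. Then $C(n,q)\le2\kappa q$ and $qB/n\le2\delta/\kappa$. Theorem 6 gives the claim. ∎

**Proof of Theorem 1.** We begin with the lower bound. A sequence of $n$ insertions without queries has entropy 0 and costs $\Omega(n/B)$. Every sequence with at most $\hat n$ insertions and at most $q$ queries has entropy at most $H$, so $C(\hat n,q)$ is a lower bound as well.

Our assumptions give $\log(\hat n/M)\ge\frac12\log\hat n\ge\frac12\log q$. If $qB>\hat n$, the bound follows from Theorem 6. If $qB\le\hat n$, it follows from Theorem 5. There we use the second term when $\hat n/(qB)\le m$, and the third term otherwise.

For the upper bound, note that $H=O(\hat n\log q)$.

If $qB\le\hat n$, apply Theorem 10 with $b=f=\max\{16,\lfloor\rho/c\rfloor\}$. Then $qb=O(\hat n/B)$, and the cost is $O(\frac nB+\frac{\hat n}B\log_{1+\rho}q)$.

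If $qB>\hat n$, take $b=16$ and $f=\max\{16,\lfloor\sqrt\rho\rfloor\}$. Since $n\le H$, the first term of Theorem 10 is
$$O(fH/B)=O(q\log q/\sqrt\rho)=O(q\log_{1+\rho}q).$$
The second term obeys the same bound, because $\rho\le B\le q$. ∎

## 7 Open Problems

Theorem 6 needs $B\ge\log^3n$, because a union bound over all blocks adds a polylogarithmic term to what each read can fetch. We do not know the exact query-heavy trade-off for smaller blocks.

In internal memory, lazy search trees are optimal for each list of gap sizes. In external memory, two lists with the same entropy may favor different fanouts at different depths of the tree. It remains open to find the optimal cost for each list.

Our structure is tuned to the sequence. It is open whether one structure, without parameters or even cache-oblivious, attains Theorem 1 throughout its range.

Finally, Lemma 3 relies on answers that are always correct. We have not considered queries that may err with constant probability.

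## References

1. A. Aggarwal and J. S. Vitter. The input/output complexity of sorting and related problems. *Commun. ACM* 31(9), 1988.
2. L. Arge. The buffer tree: A technique for designing batched external data structures. *Algorithmica* 37(1), 2003.
3. A. Bagchi, A. L. Buchsbaum and M. T. Goodrich. Biased skip lists. *Algorithmica* 42(1), 2005.
4. J. Barbay, A. Gupta, S. S. Rao and J. Sorenson. Near-optimal online multiselection in internal and external memory. *J. Discrete Algorithms* 36, 2016.
5. M. A. Bender, M. Farach-Colton and W. Kuszmaul. What does dynamic optimality mean in external memory? *ITCS* 2022.
6. M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest and R. E. Tarjan. Time bounds for selection. *J. Comput. Syst. Sci.* 7(4), 1973.
7. A. Borodin, L. J. Guibas, N. A. Lynch and A. C. Yao. Efficient searching using partial ordering. *Inf. Process. Lett.* 12(2), 1981.
8. G. S. Brodal. External memory three-sided range reporting and top-$k$ queries with sublogarithmic updates. *STACS* 2016.
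9. G. S. Brodal and R. Fagerberg. Lower bounds for external memory dictionaries. *SODA* 2003.
10. G. S. Brodal, M. T. Goodrich, J. Iacono, J. Lo, U. Meyer, V. Pagan, N. Sitchinava and R. Svenning. External-memory priority queues with optimal insertions. *ESA* 2025.
11. G. S. Brodal and S. Wild. Funnelselect: Cache-oblivious multiple selection. *ESA* 2023.
12. A. L. Buchsbaum, M. Goldwasser, S. Venkatasubramanian and J. R. Westbrook. On external memory graph traversal. *SODA* 2000.
13. R. Fadel, K. V. Jakobsen, J. Katajainen and J. Teuhola. Heaps and heapsort on secondary storage. *Theor. Comput. Sci.* 220(2), 1999.
14. J. Iacono and M. Pătraşcu. Using hashing to solve the dictionary problem (in external memory). *SODA* 2012.
15. H. V. Jagadish, P. P. S. Narayan, S. Seshadri, S. Sudarshan and R. Kanneganti. Incremental organization for data recording and warehousing. *VLDB* 1997.
16. P. O'Neil, E. Cheng, D. Gawlick and E. O'Neil. The log-structured merge-tree (LSM-tree). *Acta Informatica* 33(4), 1996.
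17. M. Pătraşcu and E. D. Demaine. Logarithmic lower bounds in the cell-probe model. *SIAM J. Comput.* 35(4), 2006.
18. C. M. Rysgaard and S. Wild. Towards lazy B-trees. *MFCS* 2025; arXiv:2507.00277.
19. B. Sandlund and S. Wild. Lazy search trees. *FOCS* 2020.
20. B. Sandlund and L. Zhang. Selectable heaps and optimal lazy search trees. *SODA* 2022.
21. S. Wang, Z. Lu and J. Chen. The price of order in the logarithmic method. arXiv:2608.06388, 2026.
22. K. Yi. Dynamic indexability and the optimality of B-trees. *J. ACM* 59(4), 2012.

## A The Matching Structure

In this appendix we prove Theorem 10. Put $X=bB$. By the choice of $c$, any $O(X)$ keys fit in memory. All lists are blocked linked lists. We use three known tools.

- Selection among $z$ keys takes $O(1+z/B)$ I/Os [6].
- For $g\le\sqrt m$, a set of $z\ge g$ keys can be partitioned in $O(g+z/B)$ I/Os into $g$ key ranges, each with between $z/(2g)$ and $2z/g$ keys [1].
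- A priority queue on at most $n$ keys needs amortized $O(\frac1B\log n)$ I/Os per operation [2]. This is $O(1)$, since $B\ge\log n$.

### A.1 Heaps

For a heap to which $s$ keys have been added so far, let
$$\varphi(x)=\frac xB\Big(1+\log_b^+\frac sx\Big).$$

**Lemma 11 (Heaps).** *There is a heap, stored in $O(1+s/B)$ blocks, that supports*

- *Add$(S)$, which adds a list of keys, in amortized $O(b+|S|/B)$ I/Os,*
- *Smallest$(x)$ for $x\ge X$, which lists the $x$ smallest keys (or all keys), in $O(b)$ I/Os if $x=X$ and $O(\varphi(x))$ I/Os otherwise, and*
- *Remove$(x)$, which removes the $x$ smallest keys, in amortized $O(\varphi(\max\{x,X\}))$ I/Os.*

*Proof.* The $X$ smallest keys form the *front*. Fewer than $X$ further keys form the *spill*. The remaining keys lie in a forest.

A node $v$ of the forest holds a sorted list of $|v|<2X$ keys, all smaller than the keys below it. A node with fewer than $X$ keys has no children. Empty nodes without children are deleted.

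**Refilling.** Suppose $v$ has children but fewer than $X$ keys. The $X$ smallest keys below $v$ lie in the lists of its at most $b$ children. We move them to $v$ by merging, in $O(b)$ I/Os. If there are fewer than $X$, we move them all. Then we refill recursively every child that needs it.

Let $h_v$ be the height of $v$ at its creation. We use a constant multiple of the potential
$$\sum_v(h_v+1)(2X-|v|)/B.$$
Moving $X$ keys up one level lowers this sum by $b$, which pays for the refill. A refill that moves fewer keys is the last one at its node, and we charge it to the creation of that node.

**Add.** Scan $S$, keep the $X$ smallest keys seen as the front, and pass the others to the spill. Whenever the spill has $X$ keys, sort them into a new root of height 0. Whenever $b$ roots have the same height, give them a new empty parent and refill it.

At most $s/(Xb^h)$ nodes of height $h$ are ever created. Their total cost, including potential, is $O(\sum_hb(h+1)s/(Xb^h))=O(s/B)$. The number of roots is $R\le b(1+\log_b^+(s/X))$, which is $O(\varphi(x))$ for every $x\ge X$.

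**Smallest.** For $x=X$, return the front. Otherwise, call every $B$-th key of each list a *sample*. We extract the $k=\lceil x/B\rceil$ smallest samples by best-first search with a priority queue. The search starts with the first sample of each root. An extracted sample is replaced by the next one in its list. After the last sample of a node, we add the first samples of its children.

A node with children has at least $b$ samples, so at most $k/b$ such nodes are exhausted. The search therefore visits at most $R+k$ nodes and takes $O(R+k)$ I/Os.

Let $\tau$ be the $k$-th sample extracted, or $\infty$ if the samples run out. The keys up to $\tau$ include the $x$ smallest keys of the forest. They all lie in visited nodes, each of which has fewer than $B$ of them beyond its extracted samples. We read them in $O(R+k)$ I/Os, add the front and the spill, and finish by selection.

**Remove.** Compute the $x+X$ smallest keys, and let those that are not removed form the new front. Delete all computed keys from the spill and the forest. In the forest they form prefixes of lists, and the affected nodes include all their ancestors. Refill these nodes bottom-up.

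At most $4s/b^h$ keys lie at height $h$ or more. With $z=x+X$, the potential therefore grows by
$$O\Big(\frac1B\Big(z+\sum_{h\ge1}\min\{z,4s/b^h\}\Big)\Big)=O(\varphi(z)).\qquad∎$$

### A.2 Cells and Slabs

The cells partition the key space into intervals whose boundaries are cuts of earlier queries. Initially there is one cell. Keys are *delivered* to a cell by appending them to its *inbox*, an unsorted list. The *weight* $w$ of a cell is the number of keys it stores.

The interval of a cell is divided into slabs, and the cell records their boundaries and sizes. Each slab has its own inbox. Its other keys are stored twice, in a min-heap and in a max-heap from Lemma 11.

A key removed through one heap stays in the other. There it lies beyond all keys of the slab and is ignored. Once more than half of the keys added to the heaps of a slab have been removed, we move the remaining keys to its inbox and discard the heaps. This costs $O(b)$ plus $O(1/B)$ per removed key. It keeps $s$ at most twice the size of the slab.

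Put $g=\lfloor\sqrt b\rfloor\ge4$. Each cell stores a value $w_{\min}$, initially 0. When a query reaches a cell, all keys in the interval of the cell have been delivered to it. If $w<2X$, we answer the query by reading the whole cell. Otherwise we proceed as follows.

1. If $w>2w_{\min}$, *reset* the cell: put all keys in the inbox of a single slab and set $w_{\min}=w$. Otherwise, distribute the inbox of the cell among the inboxes of its slabs.
2. Find the slab that contains the cut of the query. If it has more than $w/g$ keys, *partition* it into $g$ slabs, with all keys in their inboxes. The slab that contains the cut now has at most $2w/g$ keys.
3. Add the inbox of this slab to its heaps. For $x=X,2X,4X,\dots$, list its $x$ smallest and its $x$ largest keys. Stop as soon as fewer than $x$ keys of the slab lie on one side of the cut. The listed keys and the slab sizes now determine the answer.
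4. Let $u$ and $v$ be the numbers of keys of the cell on the two sides of the cut. If $\min\{u,v\}\ge X$, *split* the cell. Remove the side found in step 3 from its slab and place it in the inbox of a new slab. Divide the slabs between two cells. Each of them takes the minimum of $w_{\min}$ and its own weight as its $w_{\min}$.

**Lemma 12 (Cell Cost).** *Apart from the deliveries themselves, all work in the cells takes $O(\frac nB+qb+\frac H{B\log b})$ I/Os.*

*Proof.* We first bound the number of slabs. A slab that has been cut is the first or last slab of its cell. Every other slab was created by a partition since the last reset, so it has at least $w_{\min}/(2g^2)$ keys. After step 1 we have $w\le2w_{\min}$. A cell thus has at most $4g^2+2=O(b)$ slabs.

It follows that reading a cell of weight below $2X$ takes $O(b)$ I/Os. Distributing an inbox takes $O(b)$ I/Os plus $O(1/B)$ per key. Whenever a step puts a key in the inbox of a slab, we let it prepay the $O(1/B)$ cost of adding that key to the heaps.

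**Entropy.** The *gain* of a split is
$$G=u\log\frac wu+v\log\frac wv.$$
Consider $\sum w\log(N'/w)$ over all cells, where $N'$ is their total weight. A split raises this sum by $G$, and a delivery does not lower it. Once all keys are delivered, the cells are unions of gaps, so the sum is at most $H$. Hence the gains add up to at most $H$.

**Steps 3 and 4.** If there is no split, the search stops at $x=X$ and costs $O(b)$. If there is a split, the two steps cost amortized $O(\varphi(x))$ for the final $x$, and
$$\varphi(x)\le\frac xB\Big(1+\log_b\frac{2w}x\Big).$$
We have $x/2\le\min\{u,v\}$. The binary entropy function increases on $[0,\frac12]$, so $G\ge\frac x2\log\frac{2w}x$.

If $x=X$, then $x/B=b$. If $x>X$, then $x$ is at most the size of the slab, so $\log\frac{2w}x\ge\log g\ge\frac13\log b$. In both cases the cost is $O(b+G/(B\log b))$.

**Partitions.** Let each slab of size $z$ carry the potential
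$$\frac zB\log_g^+\frac{zg^2}w,$$
where $w$ does not count the inbox of the cell. Distributing one key raises the total by $O(1/B)$. A split raises it by at most $G/(B\log g)$, and a reset by at most $2w/B$.

A slab is partitioned only if its logarithm exceeds 1. The partition lowers that logarithm by at least $\log_g(g/2)\ge\frac12$ for each of its keys. A constant multiple of the potential therefore pays for all partitions, up to $O(b)$ per query.

**Resets.** Let each cell carry the potential $(w-w_{\min})/B$. Delivering a key raises the total by $1/B$, and a split does not raise it. A reset releases more than $w/(2B)$. A constant multiple pays for the reset and for the potential it adds above. ∎

### A.3 The Routing Tree

The cells are stored in a search tree with levels $0,\dots,L$, where $L=\lceil\log_f(n/X)\rceil$. The root has level $L$ and stays in memory.

A node holds between 0 and $4f$ cells in key order. Above level 0, it also has a child before, between and after its cells. Each node has a *buffer* of keys that belong to its subtree. It stores the boundaries of its cells and the number of keys in each cell and in each child's subtree. Nodes and cells point to the node directly above them or holding them. Initially the tree is a path, with the only cell at level 0.

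Between operations we maintain two invariants.

- Every buffer has fewer than $X$ keys, so a node occupies $O(b)$ blocks.
- A cell of weight at least $Xf^\ell$ lies at level $\ell$ or higher.

**Insertions.** A new key is placed in the buffer of the root. A buffer with at least $X$ keys is *flushed*: its keys are distributed, $X$ at a time, to the cells and children of its node. Children whose buffers are now too large are flushed in turn. Each batch costs $O(f)$ I/Os, so moving a key once costs $O(f/X)$.

**Queries.** A query descends from the root. At each node, it first flushes the buffer if necessary. It then finds the cell or child that contains the cut, using the boundaries or the counts together with the buffered keys. It passes on only the buffered keys that belong there. Apart from flushes, this costs $O(b)$ per level. When the query reaches its cell, all keys of that cell have been delivered.

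If the cell splits, the heavier part keeps its identity and its place in the tree. The lighter part is a new cell. It is inserted at level 0 as the in-order neighbor of the heavier part, in $O(b(L+1))$ I/Os.

**Promotions.** To *promote* a cell, we move it to the parent node and split its old node around it. The old buffer is divided between the two new nodes and the inbox of the cell. This takes $O(f)$ I/Os.

At the end of each operation, we promote cells that violate the weight invariant until none remains. Whenever a node reaches $4f+1$ cells during this phase, including by the arrival of a new cell, we first promote its median cell.

Let $p_\ell$ be the number of cells that ever reach level $\ell$. After the first split, every cell has weight at least $X$, so $p_0\le n/X$.

Consider the sum, over the nodes of level $\ell-1$, of the number of cells in excess of $2f$. An arriving cell raises it by at most 1, and a median promotion lowers it by more than $2f$. So at most $p_{\ell-1}/(2f)$ cells reach level $\ell$ as medians.

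Next put $Y=Xf^\ell$. A cell that reaches weight $Y$ either receives at least $Y/2$ keys after its creation, or is created by a split in which both parts exceed $Y/2$. The first case occurs at most $2n/Y$ times. The second case also occurs at most $2n/Y$ times. Indeed, such a split lowers $\sum\max\{0,w-Y/2\}$ by $Y/2$, while only deliveries raise this sum. Therefore
$$p_\ell\le\frac{p_{\ell-1}}{2f}+\frac{4n}{Xf^\ell},\qquad\text{and by induction}\qquad p_\ell\le\frac{8n}{Xf^\ell}.$$
Since $p_L\le8$ and all weights are at most $Xf^L$, no cell is ever promoted out of the root. All promotions together cost $O(f\sum_{\ell\ge1}p_\ell)=O(n/X)$.

### A.4 Total I/O Cost

Consider the $i$-th key inserted into a final gap $\Delta$. When it arrives, its cell covers at least $i-1$ earlier keys. Fewer than $X(L+1)$ of these are in buffers.

The cell does not split before the key is delivered, and its level never decreases. If the cell lies at level $\ell$ when the key arrives, the key is therefore moved at most $L-\ell+1$ times.

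If $i>2X(L+1)$, the weight of the cell is at least $i/4$, and the weight invariant gives $L-\ell+1=O(1+\log_f(n/i))$. Otherwise $n/i\ge f^{L-1}/(2(L+1))$, and $L+1$ itself obeys this bound.

We have $\sum_{i\le|\Delta|}\log(n/i)=O(|\Delta|(1+\log(n/|\Delta|)))$. Summing over the gaps, the total number of moves is $O(n+H/\log f)$. All flushes thus cost
$$O\Big(\frac f{bB}\Big(n+\frac H{\log f}\Big)\Big).$$
This also covers the terms $n/B$ and $H/(B\log b)$ of Lemma 12, because $f/\log f\ge b/\log b$.

The descents cost $O(qb(L+1))$. Finally,
$$L\le1+\log_fq+\log_f^+\frac n{Xq}\qquad\text{and}\qquad qb\log^+\frac n{Xq}\le\frac nB.$$
This concludes the proof of Theorem 10.

## B Supporting Lemma

**Lemma 13 (Tail Bound).** *Let $Y$ be a sum of independent random variables with values in $[0,R]$, and suppose $\mathbb E[Y]\le\nu$. Then $\Pr[Y\ge2\nu+R\tau]\le2^{-\tau}$ for every $\tau\ge0$.*

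*Proof.* For $0\le x\le1$ we have $2^x\le1+x$. Each summand $Y_i$ therefore satisfies
$$\mathbb E[2^{Y_i/R}]\le1+\mathbb E[Y_i]/R\le2^{2\mathbb E[Y_i]/R}.$$
By independence, $\mathbb E[2^{Y/R}]\le2^{2\nu/R}$. The claim follows from Markov's inequality. ∎
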